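\documentclass[preprint,10pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\begin{frontmatter}
\title{Global Saddle-Node Bifurcation of Large-Amplitude Periodic Orbits for a Delay Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the large-amplitude periodic orbits of
\[
\dot x(t)=-\mu x(t)+Kf(x(t-1)),
\]
where $f$ is odd and nondecreasing, vanishes on $[-1,1]$ and equals $1$ on $[1+\ep,\infty)$. If $f$ is piecewise linear and $\ep$ is below an absolute constant, we obtain the count for all $\mu>0$ and $K>0$. Each oscillation frequency has a single threshold value of $K$, with no orbit below it, one at it, and exactly two above it.

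For arbitrary $\ep$ the same holds for all but finitely many frequencies. For a general transition profile we prove the count in the range $K\le\mu/\sqrt\ep$, and we show that it can fail outside this range.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The equation
\begin{equation}\label{Eq}
\dot x(t)=-\mu x(t)+Kf(x(t-1)),\qquad \mu>0,\ K>0,
\end{equation}
with increasing $f$ is a basic model of delayed positive feedback. Mallet-Paret and Sell \cite{MPS2} proved a Poincar\'e--Bendixson theorem for it. Krisztin, Walther and Wu \cite{KW,KWW} described the attractor between two consecutive stable equilibria, where the periodic orbits come from Hopf bifurcations. Less is known about orbits created in saddle-node bifurcations. For smooth, strictly monotone feedback, L\'opez-Nieto \cite{LN2} showed that each branch of periodic orbits is parametrized by the amplitude, so that saddle-nodes are critical points of the delay as a function of the amplitude. That result does not bound the number of critical points. The delay function is computed in \cite{LN1} under a symmetry that excludes $\mu>0$.

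We assume throughout that $\ep>0$ and
\begin{itemize}
\item[(H)] $f$ is odd, continuous, nondecreasing and piecewise $C^1$, with $f=0$ on $[0,1]$ and $f=1$ on $[1+\ep,\infty)$.
\end{itemize}
Let $f_\ep$ be the function of this class that is linear on $[1,1+\ep]$. A periodic solution has \emph{large amplitude} if it changes sign. For $f=f_\ep$ this is equivalent to oscillating about both unstable equilibria. It is of \emph{type} $k\in\{1,2,\dots\}$ if its minimal period lies in $(1/k,\,2/(2k-1))$. We shall see that every large-amplitude solution has a type. Type $1$ consists of the slowly oscillating ones.

Krisztin and Vas \cite{KV} found a nonlinearity, close to a step function, with exactly two large-amplitude orbits of type $1$, and they conjectured that such pairs arise in a saddle-node bifurcation. See \cite{KV2,Vas} for further work on these orbits. Beretka (Guzsv\'any) and Vas \cite{BV} proved the conjecture for $\mu=1$, $f=f_\ep$ and small $\ep$. Their theorem is local: it concerns type $1$, parameters near some $K^*\in(6.5,7)$, and a small neighborhood of one orbit. They also expected that neither $\mu=1$ nor the linearity of the transition is essential.

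Our results are global in the phase space. We call $K_k$ a \emph{threshold for type $k$} on an interval if, for $K$ in that interval,
\begin{itemize}
\item[(i)] \eqref{Eq} has no large-amplitude orbit of type $k$ when $K<K_k$;
\item[(ii)] it has exactly one when $K=K_k$;
\item[(iii)] it has exactly two when $K>K_k$, and both converge to the orbit in (ii) as $K\to K_k$.
\end{itemize}

\begin{thm}[Global saddle-node bifurcation]\label{T1}
There is an absolute constant $\ep_0>0$, and for every $\ep>0$ there is a number $k_0(\ep)$, with the following property. Let $f=f_\ep$, $\mu>0$ and $k\ge1$. If
\[
\ep\le\ep_0\qquad\text{or}\qquad k\ge k_0(\ep)\,\mu,
\]
then type $k$ has a threshold $K_k$ on $(0,\infty)$. The thresholds increase strictly with $k$, and $K_k>2k-1$.
\end{thm}

Thus for $\ep\le\ep_0$ and all $\mu,K>0$, the total number of large-amplitude periodic orbits is
\[
2\,\#\{k:K_k<K\}+\#\{k:K_k=K\}.
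\]
For arbitrary $\ep$, the theorem covers all but finitely many types, and all types when $\mu$ is small. The next result confirms the expectation stated in \cite{BV}.

\begin{thm}[General transitions]\label{T2}
(a) Let $f$ satisfy (H), and let $(1+\ep)(3+8k/\mu)\sqrt\ep\le1$. Then type $k$ has a threshold $K_k$ on $(0,\mu/\sqrt\ep\,]$, and $2\mu<K_k<(1+\ep)(3\mu+8k)$.

(b) For all $\ep,\mu>0$ there are $k$, $K$ and a function $f$ satisfying (H) such that \eqref{Eq} has at least three large-amplitude orbits of type $k$.
\end{thm}

For $\mu=k=1$, part (a) applies whenever $\ep\le1/125$. Part (b) shows that Theorem \ref{T1} is false for general $f$. We expect Theorem \ref{T1} to hold for $f_\ep$ without any restriction, but the case $\ep>\ep_0$, $k<k_0(\ep)\mu$ remains open. The constants $\ep_0$ and $k_0(\ep)$ come from a compactness argument and are not explicit. We do not study Floquet multipliers.

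In Section 2 we reverse time and reduce all types to one equation with a short delay. Section 3 describes a family of its solutions by a concave function $\Theta$. Section 4 treats the linearized problem. In Section 5 we show that, for large $K/\mu$, all remaining degenerate solutions are turning points with the same orientation. The theorems are proved in Section 6, and some a priori estimates are left to the Appendix.

Piecewise integration of the equation, as in Section 3, is also the basis of \cite{BV,KV}; the concavity is the new point here. Proposition \ref{P:mono} is an infinitesimal form of the nesting property in \cite{LN2,MPS2}. Counting solutions by showing that all turns have the same direction is a method of Korman, Li and Ouyang \cite{KLO} for boundary value problems. The limit system in Section 5 contains the planar system of Kaplan and Yorke \cite{KY} as a special case.

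\section{Reduction to an equation with short delay}

We use the following result, \cite[Propositions 5.1 and 5.2]{KV}, which extends theorems of \cite{MPS2} to nondecreasing feedback.

\begin{prop}\label{P:KV}
Assume (H), and let $x$ be a nonconstant periodic solution of \eqref{Eq} with minimal period $T$. If $x$ is minimal at $t_0$ and maximal at $t_0'\in(t_0,t_0+T)$, then $x$ is monotone on $[t_0,t_0']$ and on $[t_0',t_0+T]$. If $0\in x(\R)$, then $x(t+T/2)=-x(t)$ for all $t$.
\end{prop}

Put $\kappa=K/\mu$, $g=\kappa f$, $\theta=1+\ep$ and $m=2k$. A \emph{wave} is a triple $(y,\sigma,\omega)$ with $0<\sigma<\omega$ and $y\not\equiv0$ such that
\begin{equation}\label{W}
\dot y(t)=y(t)-g(y(t-\sigma)),\qquad y(t+\omega)=-y(t),
\end{equation}
and $y$ is nondecreasing on some interval from a minimum point to a maximum point of length $\omega$. We identify translates, and we set
\[
\tau=m\omega-\sigma .
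\]
For any function $w$ we write $w^\pm(t)=w(t\pm\sigma)$. Let $z=\dot y$, $A=\max y$ and $\Gamma=g(A)$. Then
\begin{equation}\label{Z}
\tfrac{d}{dt}(e^{-t}z)=-e^{-t}\tfrac{d}{dt}g(y^-).
\end{equation}

Clearly $A>1$. Let $(t_1,t_4)$ be a component of $\{y>1\}$, and let $t_M$ be the last maximum point in it. If $A>\theta$, let $t_2$ and $t_3$ be the first and last points of $(t_1,t_4)$ with $y=\theta$. Otherwise let $t_2=t_3=t_M$. Put
\begin{gather*}
\ell_i=t_{i+1}-t_i\ \ (i=1,2,3),\qquad \ell_4=t_1+\omega-t_4,\qquad t_e=t_4+\sigma-\omega,\\
F=y(t_1+\sigma),\qquad G=g(y)\,1_{[t_1,t_4]}.
\end{gather*}

\begin{prop}\label{P:wave}
Every large-amplitude solution has a type. The substitution $y(t)=x(-t/\mu)$ gives a bijection between the large-amplitude orbits of type $k$ and the waves with $\tau=\mu$. Every wave satisfies $|y|<\kappa$, $t_1+\sigma<t_M$, and
\begin{gather}
z\ge y\ \text{ on }[t_1,t_1+\sigma],\qquad z\le y\ \text{ on }[t_e,t_M],\qquad z=y\ \text{ on }[t_e,t_1+\sigma],\label{growth}\\
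(1+e^{-\omega})F=\int_{t_1}^{t_4}e^{t_1-t}G(t)\,dt,\label{area}\\
\int_{t_4-\sigma}^{t_4}e^{t_4-\sigma-t}G(t)\,dt>1 .\label{tail}
\end{gather}
In particular $\Gamma\sigma>1$, $e^\sigma>\kappa/(\kappa-1)$, $\kappa>2$ and $\tau>(m-1)/\kappa$.
\end{prop}

\begin{proof}
Let $x$ have large amplitude, and let $\omega=\mu T/2$. Write $\mu=m\omega-\sigma$ with $m$ even and $0\le\sigma<2\omega$. By Proposition \ref{P:KV}, $y$ solves \eqref{W} and is monotone between its extrema.

We have $g(y(t_M-\sigma))=A>0$. Moreover $z<0$ at points arbitrarily close to the right of $t_M$, so by \eqref{Z}, $y^-$ increases somewhere just to the right of $t_M$. Hence $t_M-\sigma\in(t_1,t_M)$ modulo $2\omega$, that is, $0<\sigma<t_M-t_1<\omega$. So we have a wave, and $x$ is of type $m/2$. The converse is immediate.

The bound $|y|<\kappa$ follows from $y(t)=\int_0^\infty e^{-s}g(y(t+s-\sigma))\,ds$, and \eqref{growth} follows from the sign of $g(y^-)$. Integrating \eqref{W} over $[t_1+\sigma,t_1+\sigma+\omega]$ gives \eqref{area}. By \eqref{growth}, $y(t_4+\sigma)=-y(t_e)<0$. Together with $y(t_4)=1$, this gives \eqref{tail}. Finally, \eqref{tail} yields $\Gamma(1-e^{-\sigma})>1$, while $\Gamma\le\kappa$ and $e^\sigma\le F<\kappa$.
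\end{proof}

For $f=f_\ep$ put $\beta=\kappa/\ep$ and $a=g'(y)$. Thus $a=\beta$ where $1<|y|<\theta$, and $a=0$ elsewhere.

\begin{prop}\label{P:lin}
Let $f=f_\ep$. Every wave has the following properties.

(i) $1<y(t_M-\sigma)<\theta$. The zeros of $z$ are the points $t_M+n\omega$, and they are simple.

(ii) $\omega>2\sigma$.

(iii) $y$ is a concave function of $e^t$ on $[t_2-\sigma,t_3+\sigma]$.
\end{prop}

\begin{proof}
(i) The first claim follows from $g(y(t_M-\sigma))=A\in(0,\kappa)$. By \eqref{Z}, $e^{-t}z$ is negative on $(t_M,t_M+\sigma]$ and nondecreasing on $[t_M+\sigma,t_M+\omega]$. So $y$ is strictly monotone except possibly on intervals where it is extremal. If $y=A$ on a maximal interval $[t_*,t_M]$ with $t_*<t_M$, then $y$ is constant on $[t_*-\sigma,t_M-\sigma]$, which is impossible. Finally $\dot z(t_M)=-\beta z(t_M-\sigma)<0$.

(ii) Let $\gamma(s)=\int G(t)G(t-s)\,dt$. Multiplying \eqref{W} by $g(y)$ and integrating gives
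\begin{equation}\label{energy}
\gamma(\sigma)-\gamma(\omega-\sigma)=\int yG\,dt>0 .
\end{equation}
The level sets $I_\lambda=\{G>\lambda\}$ are nested intervals, and
\[
\gamma(s)=\iint|I_\lambda\cap(I_{\lambda'}+s)|\,d\lambda\,d\lambda'.
\]
So $\gamma$ is nonincreasing on $[0,\infty)$, and strictly decreasing on $[0,|I_0|]$. Hence $\sigma<\omega-\sigma$.

(iii) The function $g(y)$ is nondecreasing on $[t_2-\omega,t_3]$. Apply \eqref{Z} and (ii).
\end{proof}

\section{The map $\Theta$}

In this section $f$ is any function satisfying (H), and $\kappa>\theta$. Integrals with respect to $df$ are taken over $\lambda\in[1,\theta]$. Put
\[
\alpha(\lambda)=\frac{\kappa}{\kappa-\lambda},\qquad\bar\alpha=\int\alpha\,df .
\]
For $S\ge\bar\alpha$ and $\lambda\in[1,\theta]$, let $\Upsilon=\Upsilon(\lambda,S)\ge0$ be the unique solution of
\begin{equation}\label{Ups}
S=\frac{\lambda}{\kappa}\Upsilon+\int\max\{\alpha,\Upsilon\}\,df .
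\end{equation}
Define
\[
\Theta(S)=\int\Upsilon(\lambda,S)\,df(\lambda)+\bar\alpha S-S^2,
\qquad \tilde\tau(S)=-m\ln\frac{\Theta(S)}{S^{2-1/m}},
\]
the latter where $\Theta>0$. Let $\hat\tau(\kappa)=\inf\tilde\tau$, with $\hat\tau(\kappa)=\infty$ if $\Theta\le0$ everywhere.

\begin{prop}\label{P:Theta}
(i) $\Theta$ is strictly concave. It takes positive values if and only if $\int df/\lambda>\int df/(\kappa-\lambda)$, which implies $\kappa>2$. In that case $\tilde\tau$ decreases strictly from $\infty$ to $\hat\tau(\kappa)$ and then increases strictly to $\infty$.

(ii) $\hat\tau$ is continuous, and strictly decreasing where it is finite. Moreover
\begin{equation}\label{bound}
\hat\tau(\kappa)<\frac{4m\theta}{\kappa-3\theta}\qquad\text{for }\kappa>3\theta .
\end{equation}
\end{prop}

\begin{proof}
(i) The right side of \eqref{Ups} is convex and increasing in $\Upsilon$. So $\Upsilon$ is concave in $S$, and $\Theta$ is strictly concave. Near $S=\bar\alpha$ we have $\Upsilon=\kappa(S-\bar\alpha)/\lambda$. Hence $\Theta(\bar\alpha)=0$ and $\Theta'(\bar\alpha)=\kappa\int df/\lambda-\bar\alpha$. Also $\Upsilon\le S$, so $\Theta<0$ for large $S$. Finally, $\Theta(S)-cS^{2-1/m}$ is strictly concave for each $c>0$. Therefore the sublevel sets of $\tilde\tau$ are intervals, and no value is taken more than twice.

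(ii) Continuity is clear. Fix $\varrho=S/\bar\alpha$ and put $\hat\Upsilon=\Upsilon/\bar\alpha$, so that
\[
\varrho=\frac\lambda\kappa\hat\Upsilon+\hat\Upsilon+\int(\alpha/\bar\alpha-\hat\Upsilon)_+\,df .
\]
For $\kappa_1<\kappa_2$ the quotient $\alpha_1/\alpha_2$ increases with $\lambda$. So $\alpha_1/\bar\alpha_1-\alpha_2/\bar\alpha_2$ has mean zero and changes sign once, from $-$ to $+$. It follows that
\[
\int(\alpha/\bar\alpha-x)_+\,df=\max_c\int_{\lambda>c}(\alpha/\bar\alpha-x)\,df
\]
is nonincreasing in $\kappa$ for every $x$. Thus $\hat\Upsilon$ increases with $\kappa$. Since $\bar\alpha$ decreases with $\kappa$, the quantity
\[
\frac{\Theta}{S^{2-1/m}}=\varrho^{1/m-2}\Big(\bar\alpha^{1/m-1}\int\hat\Upsilon\,df-\bar\alpha^{1/m}\varrho(\varrho-1)\Big)
\]
increases strictly with $\kappa$ for $\varrho>1$.

For $S\ge S_0:=(\kappa+\theta)/(\kappa-\theta)$ we have
\begin{equation}\label{S0}
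\Upsilon=\frac{\kappa S}{\kappa+\lambda},\qquad \Theta(S)=S\int\frac{2\kappa^2}{\kappa^2-\lambda^2}\,df-S^2 .
\end{equation}
So $\Theta(S_0)/S_0^2>(\kappa-3\theta)/(\kappa+\theta)$, which gives \eqref{bound}.
\end{proof}

We call a wave \emph{regular} if $\ell_1<\sigma$, $\ell_3<\sigma$ and $\ell_2>\sigma$.

\begin{prop}\label{P:reg}
(i) The map $S=e^\sigma$ is a bijection from the regular waves onto the set of $S>\bar\alpha$ with $\Theta(S)>0$ and
\begin{equation}\label{adm}
\frac{\alpha(\theta)}{\alpha(1)}<S,\qquad \frac{\Upsilon(1,S)}{\Upsilon(\theta,S)}<S,\qquad
\kappa\Big(1-\frac{\Theta(S)}{\Upsilon(\theta,S)}\Big)>\theta .
\end{equation}
The wave depends continuously on $S$ and the parameters, and $\tau=\tilde\tau(S)$.

(ii) If $\ep\kappa^2\le1$, then every wave is regular, and \eqref{adm} holds whenever $\Theta(S)>0$.
\end{prop}

\begin{proof}
(i) Translate a regular wave so that $e^{t_3-\omega}=1/\alpha(\theta)$. On $[t_3-\omega,t_3-\omega+\sigma]$ we have $g(y^-)=-\kappa$, and hence $y=\kappa(e^t-1)$. So $y$ passes the level $-\lambda$ when $e^t=1/\alpha(\lambda)$. Let $T(\lambda)\in[t_1,t_2]$ be the time at which it passes the level $\lambda$. A unit step of $g(y)$ at time $s$ contributes $-(e^{t-s}/S-1)_+$ to the solution. Therefore, on $[t_3-\omega,t_3]$,
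\begin{equation}\label{Y}
\frac{y(t)}\kappa=e^t-1-\int\Big(\frac{\alpha e^t}{S}-1\Big)_+df-\int\Big(\frac{e^{t-T(\lambda)}}{S}-1\Big)_+df .
\end{equation}
The last integral vanishes for $t\le t_1+\sigma$. In particular $F=\kappa e^{t_1+\sigma}(1-\bar\alpha/S)$, so $S>\bar\alpha$. The equation $y(T(\lambda))=\lambda$ is exactly \eqref{Ups} with $\Upsilon=Se^{-T(\lambda)}$. On $[t_2+\sigma,t_3]$, formula \eqref{Y} becomes $y=\kappa(1-e^t\Theta/S^2)$. Antiperiodicity then gives
\[
e^{-\omega}=\Theta(S)/S^2,
\]
and so $\tau=\tilde\tau(S)$. The conditions \eqref{adm} say that $\ell_3<\sigma$, $\ell_1<\sigma$ and $y(t_2+\sigma)>\theta$.

Conversely, given such an $S$, define $T(\lambda)$, $\omega$ and $y$ by these formulas. Then $y$ is concave in $e^t$, passes the levels $\pm\lambda$ at the stated times, and stays above $\theta$ from $T(\theta)$ until a time later than $T(\theta)+\sigma$. Its antiperiodic extension is a regular wave.

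(ii) In both assertions $\kappa>2$ and $S>\alpha(1)=\kappa/(\kappa-1)$. From $\ep\le\kappa^{-2}$ we get $\theta\le\alpha(1)<S$ and $\alpha(\theta)\le\alpha(1)^2<\alpha(1)S$. Since $\dot y\ge y$ on $[t_1,t_1+\sigma]$, we have $e^{\ell_1}\le\theta<S$. Then
\[
y(t_2+\sigma)\ge\theta S-\kappa(e^{\ell_1}-1)\ge\theta S-\kappa\ep>\theta .
\]
These estimates apply both to an arbitrary wave and to the function \eqref{Y}.
\end{proof}

\section{The linearized problem}

In this section and the next, $f=f_\ep$. Fix a wave and a compact interval $I$, shorter than $\omega$, with $[t_1,t_4]$ in its interior. Let $N_\omega(s)=e^{-s}/(1+e^{-\omega})$ on $(0,\omega)$, extended by $N_\omega(s+\omega)=-N_\omega(s)$, and put
\[
\K w(t)=\K_{\sigma,\omega}w(t)=\int_IN_\omega(s+\sigma-t)w(s)\,ds .
\]
Then $\K w$ is the antiperiodic solution of $\dot u=u-\bar w^-$, where $\bar w$ is the antiperiodic extension of $w1_I$. By Proposition \ref{P:lin}(i), the waves near the given one are exactly the nearby zeros of
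\[
\mathcal F(Y,\sigma,\omega,\kappa,\ep)=Y-\K_{\sigma,\omega}\,g(Y)\in C(I),\qquad Y\in C(I),\quad Y(t_1)=1 .
\]
The set where $|y|\in\{1,\theta\}$ is discrete. So $Y\mapsto g(Y)\in L^1(I)$ is strictly differentiable at $y$, and $\mathcal F$ is strictly differentiable at each wave. This suffices for the implicit function theorem. We have $\partial_\sigma\K G=-z$, and we put $\zeta=\partial_\omega\K G$.

The wave is \emph{degenerate} if the derivative of $\mathcal F$ in $(Y,\sigma,\omega)$ vanishes on some $(v,\sigma',\omega')\ne0$ with $v(t_1)=0$ and $\sigma'=m\omega'$. On these vectors the derivative is Fredholm of index zero. Hence, near a nondegenerate wave, the waves form a continuous graph over $(\tau,\kappa,\ep)$.

For a degenerate wave, $v=\K(av)-\sigma'z+\omega'\zeta$ extends to a solution on $\R$ of
\begin{equation}\label{var}
\dot v=v-a^-(v^--\sigma'z^-),\qquad v(t+\omega)=-v(t)+\omega'z(t),
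\end{equation}
and $v$ is not a multiple of $z$. A \emph{branch} is an open interval between consecutive zeros of $z$. Put
\[
r=v/z,\qquad b=r^+-r+\sigma',\qquad W=zz^+b=v^+z-vz^++\sigma'zz^+ .
\]
Then $r(t+\omega)=r(t)-\omega'$, and $W$ is $\omega$-periodic. Differentiation gives
\begin{equation}\label{rW}
\dot r=\frac{a^-W^-}{z^2},\qquad \dot W=2W-a^-X,\qquad X=z^-z^+(r^+-r^-+2\sigma').
\end{equation}

\begin{prop}\label{P:mono}
After a change of sign of $(v,\sigma',\omega')$ if necessary, $r$ is nondecreasing on every branch. If then $\sigma'<0$, we have $0<\max W\le e^{2\omega}\min W$.
\end{prop}

\begin{proof}
\emph{1. The case $\omega'\ne0$.} By \eqref{var}, each function $u=v-cz$ solves $\dot u(t)=u(t)-a(t+\tau)u(t+\tau)$. For $\dot w(t)=-w(t)+q(t)w(t-\tau)$ with continuous $q>0$, the number of sign changes on $[t-\tau,t]$, rounded up to an even number, is nonincreasing in $t$ \cite{MPS1}. By $L^1$ approximation of $q$ and lower semicontinuity, this also holds for bounded $q\ge0$.

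We apply this to $u(-t)$. We have $u(t+n\omega)=(-1)^n(u(t)-n\omega'z(t))$, the zeros of $z$ are simple, and $\tau<m\omega$. Letting $n\to\infty$, we see that $u$ has at most $m$ sign changes on any interval of length $\tau$. Since $\tau>(m-1)\omega$, such an interval can contain $m-1$ branches together with their $m$ endpoints.

Suppose $v(t_M)=0$. As $v$ is $C^1$ near $t_M$, the function $r$ extends continuously to $\R$, and it is not constant. For suitable $c$, the function $u$ changes sign at all $m$ endpoints and at one more point, a contradiction. So $v(t_M)\ne0$, and $r$ runs from $\mp\infty$ to $\pm\infty$ on each branch. If $r$ were not monotone, some $u$ would change sign three times on one branch and at least once on each of the other $m-2$. This is again a contradiction.

\emph{2. The case $\omega'=\sigma'=0$.} Each nonzero $u\in\operatorname{span}\{z,v\}$ is antiperiodic and solves $\frac{d}{dt}(e^{-t}u)=-a^-e^{-t}u^-$. Call $u$ slow if it does not change sign on some interval of length $\sigma$. This is a closed condition, and $z$ is slow.

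Let $u\ge0$ on such an interval, and let $t^*$ be the infimum of the later times at which $u<0$. Then $u<0$ on $(t^*,t^*+\sigma]$, and $e^{-t}u$ is nondecreasing from $t^*+\sigma$ until the next sign change. Hence slowness is also an open condition, and by connectedness every $u$ is slow. Repeating the argument shows that the zero set of $u$ consists of intervals at mutual distances greater than $\sigma$. These intervals are shorter than $\sigma$, since $u\not\equiv0$. So $u(t)=u(t+\sigma)=0$ is impossible. Thus $W$ has no zeros, and \eqref{rW} gives the claim.

\emph{3. The bound for $W$.} Let $\sigma'<0$. By \eqref{rW}, $W\ge0$ where $a>0$, and $W>0$ somewhere. Since $2\sigma<\omega$, the points $t\pm\sigma$ lie on the same branch or on adjacent ones.

If the branches are adjacent, then $z^-z^+<0$ and $r^+=r(t+\sigma-\omega)-\omega'\le r^--\omega'$. As $2\sigma'-\omega'<0$, we get $X\ge0$. If the branch is the same, then $X=(z^-W+z^+W^-)/z$, where $z^\pm/z$ are positive and bounded. In both cases $\dot W\le C|W|$ for some constant $C$. By periodicity, $W>0$ everywhere. Therefore $X\ge0$ and $\dot W\le2W$.
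\end{proof}

\section{The remaining degenerate waves are turning points}

\begin{prop}\label{P:key}
For every $E>0$ there is $\kappa_0(E)$ with the following property. Let $\ep<E$, $\kappa>\kappa_0(E)$ and $m\ge2$. Near a degenerate wave that is not regular, the waves form a continuous family with coordinates $(s,\kappa,\ep)$. At the given wave, $\tau$ has a strict local minimum in $s$, and near it $\tau$ decreases strictly with $\kappa$. Moreover, $\omega\to0$ as $\kappa\to\infty$, uniformly over such waves.
\end{prop}

\begin{proof}
Take any sequence of such waves with $\ep<E$ and $\kappa\to\infty$; the number $m$ may vary. It suffices to verify the assertions along a subsequence. We omit the index and pass to subsequences freely. The constants $c,C>0$ do not depend on the index.

By Proposition \ref{P:geo} in the Appendix,
\begin{equation}\label{geo}
t_4-t_1\to0,\qquad\ell_3<\sigma,\qquad 1<F\le A=o(\Gamma),
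\end{equation}
and one of the following cases occurs:
\begin{itemize}
\item[(I)] $\beta\sigma\to\infty$;
\item[(II)] $\beta\omega\le C$, $\beta(\omega-2\sigma)\to0$ and $\ell_1\le\sigma+o(1/\beta)$.
\end{itemize}
Note that $|z|\le2\Gamma$ and $y(t_2)=y(t_3)=1+\Gamma/\beta$.

\emph{1. A first estimate for $v$.} Take any $(v,\sigma',\omega')$ as in Proposition \ref{P:mono}. On $[t_e,t_1+\sigma]$ the function $r$ equals a constant $r_*\ge0$, and $r_*=0$ if $t_e\le t_1$. We have $r\ge0$ on $[t_1,t_2)$. Since $r(t_1+\omega)=-\omega'$, we have $r\le r(t_4)=-\omega'-\Delta$ on $(t_3,t_4]$, with $\Delta\ge0$. With $t'=\min\{t_e,t_2\}$,
\begin{equation}\label{J}
J:=\int_{t_1}^{t_2}arz\,dt+\int_{t_3}^{t_4}a(-\omega'-r)|z|\,dt\ge(\Gamma-G(t'))r_*+\Gamma\Delta .
\end{equation}
Integrating \eqref{var} over $[t_1+\sigma,t_1+\sigma+\omega]$ and using \eqref{area}, we obtain
\[
\int_{t_1}^{t_4}e^{t_1-t}av\,dt=F\big((1+e^{-\omega})(r_*+\sigma')-e^{-\omega}\omega'\big).
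\]
Hence
\begin{equation}\label{star}
(1-o(1))J+(1-o(1))\Gamma\omega'\le CF(r_*+|\sigma'|).
\end{equation}

Let $\sigma'\ge0$. On $[t_3,t_4]$ put $B=r^+-r(t_4)+\sigma'$. Then $\sigma'\le B\le b$, because $\ell_3<\sigma$, and $\dot B=(az/z^+)b\ge(az/z^+)B$. So $Be^{-t}|z^+|$ is nondecreasing. We have $|z(t_3+\sigma)|\ge\Gamma-1$ and $|z(t_4+\sigma)|\le F$. This gives $(\Gamma-1)\sigma'\le F(r_*+\Delta+\sigma')$. Combining this with \eqref{J}, \eqref{star} and $F=o(\Gamma)$, we get
\begin{equation}\label{main}
\Gamma|\sigma'|+J\le CFr_* .
\end{equation}
If instead $\sigma'<0$, then $W(t_1)=z(t_1)F(r_*+\sigma')>0$. So $|\omega'|\le|\sigma'|/2\le r_*/2$, and \eqref{star} gives $J\le(\frac12+o(1))\Gamma r_*$.

In either case, $r_*=0$ would force $\sigma'=\omega'=0$ and $av=0$, and hence $v=0$. So $r_*>0$. This has three consequences:
\begin{itemize}
\item The kernel is one-dimensional, since $v(t_1+\sigma)=Fr_*\ne0$ for each nonzero element.
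\item We have $t_e>t_1$, that is, $\ell_4<\sigma$. Thus $\omega\to0$.
\item By \eqref{J}, $G(t')\ge\Gamma/3$.
\end{itemize}

\emph{2. The time scale.} Let $L=t'-t_1$. For $t\in[t_3,t_4]$ with $t\ge t'+\sigma$ we have $|z|\ge\Gamma/4$. Since $t_3>t_1+\sigma$, it follows that $\ell_3\le L+4/\beta$.

By Proposition \ref{P:lin}(iii), $G(s)\ge c\Gamma\min\{1,(t_4-s)/\ell_3\}$ on $[t',t_4]$. For $t\in[t_1,t']$ we have $z(t)\ge G(t+\omega-\sigma)$. Integration over $[t_1,t']$ gives $1/\beta\ge c\min\{L,L^2/\ell_3\}$. Therefore $L+\ell_3\le C/\beta$.

We also have $t_e-t_1\le C/\beta$. This is clear if $t_e\le t_2$. Otherwise $\ell_1=L<\sigma$, so $\ell_2\le\sigma$ because the wave is not regular. Then $\omega>2\sigma$ gives $t_e-t_1=\sigma-\ell_4<\ell_1+\ell_3$.

Next we prove \eqref{main} for $\sigma'<0$. By the mean value theorem, there is $t\in[t_1,t']$ with $G(t)\ge\Gamma/6$ and $z(t)\ge c\Gamma$. Then $z(t+\sigma)\le-\Gamma/7$. As $t+\sigma<t_1+\omega$, we get $r(t+\sigma)\le-\omega'$, and so $b(t)\le\sigma'-\omega'\le\sigma'/2$. By Proposition \ref{P:mono},
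\[
c\Gamma^2|\sigma'|\le W(t)\le CW(t_1)\le C\Gamma Fr_* .
\]
Now \eqref{main} follows from \eqref{star}.

Normalize $v$ by $Fr_*=1$. Then \eqref{main} gives $\int_{t_1}^{t_4}a|v|\le C$, and \eqref{var} yields
\begin{equation}\label{vb}
\begin{gathered}
|\sigma'|\le C/\Gamma,\qquad |v|\le C\ \text{ and }\ |\dot v|\le C\beta\ \text{ on }I,\\
v=1+o(1)\ \text{ on }[t_e,t_1+\sigma].
\end{gathered}
\end{equation}
In Case (I), the bound on $\int a|v|$ now forces $t_2\le t_e+C/\beta$. So $\ell_1\le C/\beta$, $\ell_1<\sigma$ and $\ell_2\le\sigma$. Hence $t_3-t_1-\sigma\le\ell_1$ and $\omega-2\sigma<\ell_1+\ell_3$. In both cases we may therefore assume that
\[
\beta\ell_1\to u,\quad\beta(t_3-t_1-\sigma)\to d_1,\quad\beta(t_4-t_1-\sigma)\to d_2,\quad\beta(\omega-2\sigma)\to h,
\]
with finite nonnegative limits.

\emph{3. The limit problem.} The cokernel is one-dimensional. As $z=\K(az)$ and $z(t_1)\ne0$, it is spanned by a measure that annihilates $w-\K(aw)$ for all $w\in C(I)$. This measure has the form $a\phi\,dt$, where $\phi(s)=\int_IN_\omega(s+\sigma-t)a(t)\phi(t)\,dt$. Thus $\phi$ is antiperiodic, and
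\begin{equation}\label{adj}
\dot\phi=-\phi+a^+\phi^+,\qquad mR=\int_Ia\phi\zeta\,dt,\quad\text{where }R=\int_Ia\phi z\,dt .
\end{equation}
Normalize $\max|\phi|=1$ and $\phi(t_4-\sigma)\to p\ge0$. Since $\omega\to0$, we have $\phi=p+o(1)$ on $[t_4-\sigma,t_1+\omega-\sigma]$.

On $[t_1,t_2]$ put $t=t_1+\xi/\beta$, and on $[t_3,t_4]$ put $t=t_1+\sigma+\xi/\beta$. By the Arzel\`a--Ascoli theorem, $(G/\Gamma,\phi)$ converges to a pair $(U,\phi_U)$ on $[0,u]$ and to a pair $(D,\phi_D)$ on $[d_1,d_2]$. Here $U$ rises from $0$ to $1$, and $D$ falls from $1$ to $0$. Extend $U$ and $D$ to $\R$ by their end values, extend $\phi_U$ and $\phi_D$ by zero, and put $Z(\xi)=D(\xi+h)$. From \eqref{W} and \eqref{adj} we obtain
\begin{align}
\dot U&=Z,&\phi_U(\xi)&=p-\int_\xi^\infty\phi_D&&\text{on }[0,u],\label{LU}\\
\dot D&=-U,&\phi_D(\xi)&=p-\int_{-\infty}^{\xi-h}\phi_U&&\text{on }[d_1,d_2].\label{LD}
\end{align}
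Antiperiodicity of $\phi$ gives
\begin{equation}\label{match}
\int\phi_U+\int\phi_D=2p .
\end{equation}
The normalization of $\phi$ prevents $p,\phi_U,\phi_D$ from all vanishing. Since $\int_0^uZ=1$, we have $Z(0)>0$, and so $U>0$ on $(0,\infty)$.

Let $P=\int\phi_UZ$ and $Q=\int\phi_DU$. Then $R=\Gamma(P-Q+o(1))$. Differentiating $N_\omega$ and using \eqref{area}, we find $\zeta(t)=G(t+\omega-\sigma)+O(F)$ on $I$. Hence $\int a\phi\zeta=\Gamma(P+o(1))$. With $\nu=\lim1/m\le1/2$, relation \eqref{adj} gives $Q=(1-\nu)P$. Multiplying the formula for $\phi_U$ by $Z$ and integrating gives $P+Q=p$. So $P$ and $Q$ are positive multiples of $p$.

For $w$ supported in $[0,u]$ put
\[
\mathcal Tw(\xi)=\int_0^uw(\xi')\,\big|[d_1,d_2]\cap[\max\{\xi,\xi'+h\},\infty)\big|\,d\xi' .
\]
By \eqref{LU} and \eqref{LD}, $\int_0^uZ\,\mathcal Tw=\int_0^uZw$. For $\xi<d_2$, the weight in $\mathcal Tw(\xi)$ is positive exactly where $Z(\xi')>0$. We prove four claims.

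(a) \emph{$p>0$.} If $p=0$, then $\phi_U=\mathcal T\phi_U$, and so $|\phi_U|\le\mathcal T|\phi_U|$. Integration against $Z$ shows that equality holds at $\xi=0$. Thus $\phi_U$ has constant sign on $\{Z>0\}$. As $P=0$, it vanishes there. Then $\phi_U=0$ and $\phi_D=0$, a contradiction.

(b) \emph{$\phi_U(u)>0$.} If $u\ge d_2$, then $\phi_U(u)=p$. Let $u<d_2$, and suppose $\phi_U(u)\le0$. Then $w=(\phi_U)_+$ satisfies $w\le\mathcal Tw-\mathcal Tw(u)$. Integration against $Z$ gives $\mathcal Tw(u)\le0$. So $w=0$ on $\{Z>0\}$, which contradicts $P>0$.

(c) \emph{If $d_1>h$, then $\phi_D(d_1)>0$.} Otherwise $w=(\phi_D)_+$ satisfies
\[
w(\xi)\le\int_{d_1-h}^{\xi-h}1_{[0,u]}(\xi')\int_{\xi'}^\infty w\;d\xi'\qquad\text{on }[d_1,d_2].
\]
Integration against $U$ gives $\int Uw\le\int(U-U(d_1-h))w$. So $w=0$, which contradicts $Q>0$.

(d) \emph{$u\ge d_2-h$.} Suppose not. On $[d_1,d_2]$ we have $\dot U\le D$, so $U^2+D^2$ is nonincreasing there. It equals $1$ at $d_2$. Hence
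\[
\int_{d_1}^{d_2}D\le\int_0^1\frac{D\,dD}{\sqrt{1-D^2}}=1 .
\]
Since $\int_h^{u+h}D=1$ and $u+h<d_2$, it follows that $h<d_1$. By \eqref{LU} and \eqref{LD}, the increment of $Z\phi_U$ over $[0,u]$ equals that of $U\phi_D$ over $[d_1,d_2]$. As $Z(0)=U(d_2)=1$, we get from \eqref{match} that
\[
Z(u)\phi_U(u)+U(d_1)\phi_D(d_1)=\phi_U(0)+\phi_D(d_2)=0 .
\]
This contradicts (b) and (c).

We next show that
\begin{equation}\label{pos}
t_2<t_1+\sigma,\qquad R>0,\qquad \int\phi G\,dt>0 .
\end{equation}
We have $mR=\Gamma(P+o(1))>0$. In Case (I) the first inequality is already known, and $\int\phi G=\Gamma\sigma(p+o(1))$.

In Case (II), $h=0$ and $u\ge d_2$, so $U^2+D^2$ is constant on $[d_1,d_2]$. This forces $d_1=0$ and $d_2=\pi/2$. On $[0,\pi/2]$ we then have, for some $q$,
\[
U=\sin\xi,\quad D=\cos\xi,\quad\phi_U=p\sin\xi+q\cos\xi,\quad\phi_D=p\cos\xi-q\sin\xi .
\]
Also $\phi_U=p$ on $[\pi/2,u]$, so \eqref{match} gives $u=\pi/2$. Thus $t_2=t_e+o(1/\beta)$, while $t_1+\sigma-t_e=\ell_4\ge1/\Gamma\ge1/(E\beta)$. This gives the first inequality. Finally, $(\beta/\Gamma)\int\phi G=p(\beta\ell_2+\pi/2)+o(1)$. So \eqref{pos} holds in both cases.

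In particular $A>\theta$, and $y$ crosses the levels $1$ and $\theta$ transversally. By (d), $t_2\ge t_e-o(1/\beta)$. Together with \eqref{vb} and (b), this yields
\begin{equation}\label{t2}
z(t_2)=o(\Gamma),\qquad v(t_2)\to1,\qquad\phi(t_2)\to\phi_U(u)>0 .
\end{equation}

\emph{4. The second variation.} Fix a late member of the sequence. Since $R\ne0$, the derivative of $\mathcal F$ in $(Y,\sigma,\omega)$ is onto. The implicit function theorem gives coordinates $(s,\kappa,\ep)$ such that, for fixed $\kappa$ and $\ep$,
\[
(\delta y,\delta\sigma,\delta\omega)=s(v,\sigma',\omega')+o(s).
\]
Here $\delta$ denotes the difference from the given wave, and $\delta y$ is measured in $C(I)$. Pairing the derivative of $\mathcal F$ with $a\phi$ gives $R\,\partial_\kappa\tau=-\kappa^{-1}\int\phi G<0$. By strict differentiability, $\tau$ decreases with $\kappa$ near the wave.

Now pair the equation $\mathcal F=0$ itself with $a\phi$. Using $\int a\phi\,\K w=\int\phi w$, we get
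\[
\int a\phi\,(\delta\K)G=-\int\phi\,(\delta G-a\,\delta y)-\int a\phi\,(\delta\K)\,\delta G .
\]
The function $G$ has Lipschitz constant at most $2\beta\Gamma$, and $\int_Ia\le C$. So the left side differs from $R\,\delta\tau$ by at most $C\beta\Gamma(\delta\sigma^2+\delta\omega^2)$. The last term is at most $C\beta(|\delta\sigma|+|\delta\omega|)\|\delta y\|$ in absolute value. By \eqref{vb}, both errors are at most $Cs^2\beta/\Gamma$ for small $s$.

The function $\delta G-a\,\delta y$ is supported within $O(s)$ of the points $t_i$. Its integral near $t_i$ is $\pm\beta s^2v(t_i)^2/(2|z(t_i)|)+o(s^2)$, with the plus sign for $i=1,4$. Since $v(t_1)=0$, we conclude that
\[
\liminf_{s\to0}\frac{2R\,\delta\tau}{\beta s^2}\ge
\frac{\phi v^2}{|z|}(t_2)+\frac{\phi v^2}{|z|}(t_3)-\frac{\phi v^2}{|z|}(t_4)-\frac C\Gamma .
\]
The third term is $O(1/\Gamma)$, because $|z(t_4)|/\Gamma\to U(d_2)>0$. The second term is $O(1/\Gamma)$ if $d_1>0$, for the same reason. It is nonnegative if $d_1=0$, because then $\phi(t_3)\to p$. By \eqref{t2}, $\Gamma$ times the first term tends to $+\infty$. So the right side is positive for late members of the sequence, and $\tau$ has a strict local minimum at $s=0$.
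\end{proof}

\section{The proofs of Theorems \ref{T1} and \ref{T2}}

If $\tau$ is bounded and the parameters stay in a compact set, then $1/\kappa<\sigma<\omega\le\tau/(m-1)$, $A>1$, and $y$ is uniformly Lipschitz. A limit of such waves is again a wave, by the proof of Proposition \ref{P:wave}. So these waves form a compact set. In particular, the convergence statement in the definition of a threshold follows from the uniqueness at $K=K_k$.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1.} Fix $E$ and $m$. Enlarge $\kappa_0=\kappa_0(E)$, independently of $m$, so that $\kappa_0>4(1+E)$ and $\omega\le1$ in Proposition \ref{P:key}. Let $\Omega=(0,E)\times(\kappa_0,\infty)$, and let $\mathcal M(\ep,\kappa)$ be the set of waves.

Near every wave with parameters in $\Omega$ we have coordinates $(s,\kappa,\ep)$. For regular waves we take $s=S$, noting that regularity and \eqref{adm} are open conditions. For the other nondegenerate waves we take $s=\tau$. For the remaining waves we use Proposition \ref{P:key}.

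In each case, either $\tau$ is strictly monotone in $s$ throughout a neighborhood, or it has a strict local minimum in $s$. In the second case we speak of a \emph{turning wave}. Local maxima do not occur. Consequently, near a turning wave there is exactly one turning wave for each nearby parameter pair. Its value of $\tau$ is continuous, and it decreases strictly with $\kappa$ by Propositions \ref{P:Theta} and \ref{P:key}.

\emph{Step 2.} By \eqref{bound} and Proposition \ref{P:key}, $\tau$ is bounded on the turning waves and tends to $0$ on them as $\kappa\to\infty$. By compactness and Step 1, their number is finite and locally constant on $\Omega$. It equals $1$ where $\ep\kappa^2\le1$, by Section 3. So it equals $1$ on all of $\Omega$. Let $\tau^*(\kappa)$ be the value of $\tau$ at the unique turning wave.

The set $\mathcal M(\ep,\kappa)$ is a one-dimensional manifold on which $\tau$ is proper and positive. Each component contains a minimum point of $\tau$, so there is only one component. It is not a circle, because $\tau$ has no local maximum. Hence the equation $\tau=\mu$ has $0$, $1$ or $2$ solutions according as $\mu<\tau^*(\kappa)$, $\mu=\tau^*(\kappa)$ or $\mu>\tau^*(\kappa)$.

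\emph{Step 3.} Let $\ep_0=(\kappa_0(1)+1)^{-2}$ and $\ep\le\ep_0$. For $\kappa\le\ep^{-1/2}$, Section 3 gives the same count with $\tau^*=\hat\tau$, where we put $\hat\tau=\infty$ for $\kappa\le2$. The two ranges of $\kappa$ overlap. So $\tau^*$ is continuous and decreases from $\infty$ to $0$, strictly where it is finite. By Proposition \ref{P:wave}, the solution of $\tau^*(K_k/\mu)=\mu$ is a threshold on $(0,\infty)$.

For arbitrary $\ep$, let $k_0(\ep)=\kappa_0(\ep+1)+1$. Every wave has $\tau>(2k-1)/\kappa$. So if $k\ge k_0(\ep)\mu$, then all waves with $\kappa\le k_0(\ep)$ have $\tau>\mu$, and Step 2 gives the threshold. The same inequality shows that $K_k>2k-1$. Finally, $\tau^*=\min\tau$ increases strictly with $m$, and hence so does $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) For $\kappa\le\ep^{-1/2}$, Section 3 shows that the number of waves with $\tau=\mu$ is $0$, $1$ or $2$ according as $\hat\tau(\kappa)$ is greater than, equal to, or less than $\mu$. We have $\hat\tau(2)=\infty$, and $\hat\tau(\theta(3+8k/\mu))<\mu$ by \eqref{bound}. Define $K_k$ by $\hat\tau(K_k/\mu)=\mu$.

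(b) Apply (a) to $f_{\ep'}$, with $k$ large and then $\ep'$ small. Take $\kappa'$ slightly above $K_k/\mu>k/\mu$. By \eqref{S0}, $\tilde\tau$ increases for $S\ge S_0$. So both waves with $\tau=\mu$ have $S$ below $S_0$ or as close to it as we please. By \eqref{Y} and \eqref{Ups},
\[
F=\frac{\kappa'S(S-\bar\alpha)}{\Upsilon(1,S)}\le S\max\{1,\kappa'(S-\bar\alpha)\},\qquad A\le e^{\ell_1}F\le(1+\ep')F .
\]
Since $\kappa'(S_0-\bar\alpha)\to1$ as $\kappa'\to\infty$ and $\ep'\to0$, we may arrange that $A<1+\ep/2$ for both waves.

Let $\tilde f$ satisfy (H) and vanish on $[0,1+\ep/2]$. Put $f=\delta f_{\ep'}+(1-\delta)\tilde f$ and $\kappa=\kappa'/\delta$ with $\delta\in(0,1)$. Both waves remain waves for $g=\kappa f$.

As $\delta\to0$, formula \eqref{S0} gives $\Upsilon\to S$ and $\Theta\to2S-S^2$, locally uniformly for $S\in(1,2)$. The limit of $\tilde\tau$ increases from $0$ to $\infty$ on $(1,2)$. So for small $\delta$, the equation $\tilde\tau(S)=\mu$ has a root in a fixed compact subset of $(1,2)$, and \eqref{adm} holds there. Proposition \ref{P:reg}(i) provides a third wave, whose amplitude exceeds $1+\ep$.
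\end{proof}

\appendix
\section{Estimates for waves that are not regular}

\begin{prop}\label{P:geo}
Let $f=f_\ep$. Every sequence of waves that are not regular, with $\ep<E$ and $\kappa\to\infty$, has a subsequence satisfying \eqref{geo} and either (I) or (II).
\end{prop}

\begin{proof}
\emph{1. We show that $\sigma\to0$.} Suppose $\sigma\ge c$. By \eqref{growth}, $G(t)\ge\min\{\kappa,\beta(t-t_1)\}$ on $[t_1,t_1+\sigma]$. So \eqref{area} gives $F\ge c\kappa$, and hence $\ell_1<\sigma$ and $\ell_1\le\ln\theta$.

If $\ell_2>\sigma$, then $z\le\theta-\kappa$ on $[t_3,t_3+\sigma]$, so $\ell_3\to0$ and the wave is regular. Thus $\ell_2\le\sigma$. As $z\ge-\kappa$ on $[t_1+\sigma,t_3]$, we get $F\le\theta+\kappa\ell_1$, and so $\ell_1\ge c$. By Proposition \ref{P:lin}(iii), $z\ge Fe^{-\sigma}$ on $[t_1,t_2]$. This forces $\sigma\to\infty$, and therefore $\ell_2>\sigma-\ell_1\to\infty$. But $\dot y=y-\kappa$ on $[t_2+\sigma,t_3+\sigma]$, and $y(t_2+\sigma)\le\theta$. So $y$ falls below $-\kappa$, a contradiction.

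\emph{2. The case $\beta\sigma\to\infty$.} On $[t_3-\sigma,t_3]$ the function $G$ is nonnegative and concave in $e^t$, and $G(t_3)=\Gamma$. So its integral over this interval is at least $\sigma\Gamma/3$. Since $\sigma\Gamma>1$,
\[
y(t_3+\sigma)-1\le\Gamma/\beta+2\theta\sigma-\sigma\Gamma/3<0 .
\]
Thus $\ell_3<\sigma$.

If $t_M\ge t_1+2\sigma$, then \eqref{growth} gives $A\le e^\sigma y(t_M-\sigma)<e^\sigma\theta$. On the other hand,
\[
A=g(y(t_M-\sigma))\ge g(e^\sigma)\ge\min\{\kappa,\beta\sigma\}\to\infty .
\]
Hence $t_M<t_1+2\sigma$, and $\ell_1\to0$. If $\ell_2>\sigma$, then $\ell_1\ge\sigma$ because the wave is not regular. So $F\le\theta$, and \eqref{area} gives $\ell_2\to0$. In all cases $t_4-t_1\to0$.

\emph{3. The case $\beta\sigma\le C$.} Since $\Gamma>1/\sigma$, we have $A\ge1+c$ and $\ep\ge c$. From $|z|\le2\kappa$ and $y(t_M-\sigma)<\theta$ we get $A\le C$. Hence $y(t_M-\sigma)=1+A/\beta\to1$. By \eqref{growth} this is possible only if $t_e>t_M-\sigma$. So $\ell_4<\sigma$ and $t_M<t_1+2\sigma$.

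By \eqref{area}, $\ell_2\le C/\kappa\le C\sigma$. If $\ell_3>\sigma$, then \eqref{tail} gives $G(t_4-\sigma)>1/\sigma$, so $|z|\ge1/\sigma-\theta$ on $[t_3+\sigma,t_4]$. Thus $\ell_3\le C\sigma$, and $\beta\omega\le C$.

Along a subsequence, $\ep$ converges, $\beta\sigma\to\bar\sigma>0$, $\beta\omega\to\bar\omega$, and $y(t_M+\xi/\beta)$ converges in $C^1$ to a solution of
\[
\dot Y(\xi)=-\ep f_\ep(Y(\xi-\bar\sigma)),\qquad Y(\xi+\bar\omega)=-Y(\xi).
\]
We have $Y(-\bar\sigma)=1<Y(0)$, and $Y$ is concave on $[-\bar\sigma,0]$. So $Y>1$ on an interval longer than $\bar\sigma$. Multiply \eqref{energy} by $\beta/\kappa^2$. Its right side tends to zero, and the strict monotonicity of the limiting $\gamma$ gives $\bar\omega=2\bar\sigma$.

Therefore $Y(\bar\sigma)=-1$, which implies $\ell_3<\sigma$. Also $\dot Y(-\bar\sigma)=\ep f_\ep(Y(0))>0$, which implies $\beta(t_M-\sigma-t_1)\to0$. This proves (II).

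\emph{4.} In both cases $t_4-t_1\to0$. So \eqref{growth} and \eqref{area} give $A\le2F\le2\Gamma(t_4-t_1)=o(\Gamma)$.
\end{proof}

\end{document}
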